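\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\z}{\mathbb{Z}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\dep}{dep}

\begin{document}

\title[Smooth modules over the $N=1$ BMS superalgebra]{Simplicity and classification of smooth modules over the $N=1$ BMS superalgebra: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

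\begin{abstract}
We give a short proof of the theorems of Liu, Pei, Xia and Zhao on simple modules over the $N=1$ Bondi--Metzner--Sachs (BMS) superalgebra: the simplicity criterion for Verma modules, the simplicity of induced smooth modules, and the classification of simple smooth modules under an injectivity condition. We assign the degrees $1$, $0$, $-1$ to the generators in such a way that the annihilation operators act, in top degree, by differentiation on a Fock space. All three theorems are deduced from this one formula.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The BMS algebra, also known as $W(2,2)$ \cite{ZD}, is an extension of the Virasoro algebra by an abelian ideal. Its $N=1$ supersymmetric extension $\fg$ arises in three-dimensional flat supergravity \cite{BDMT}. Highest weight modules and Whittaker modules over these algebras belong to the larger class of smooth modules, in which each vector is killed by all generators of sufficiently large index.

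Mazorchuk and Zhao \cite{MZ} described the simple smooth Virasoro modules by means of induction from modules over finite-dimensional solvable Lie algebras. Their scheme has since been applied to many related algebras; see \cite{CHS} for $W(2,2)$ and \cite{WY} for a recent example. For $\fg$, Liu, Pei, Xia and Zhao \cite{LPXZ} determined which Verma modules are simple, constructed a family of simple induced modules, and proved that this family contains every simple smooth module on which the operators $M_0+\frac{n^2-1}{24}\bc_2$ are injective. These are Theorems 3.2, 4.1 and 4.5 of \cite{LPXZ}.

The proofs in \cite{LPXZ} rest on two different total orders on the Poincar\'e--Birkhoff--Witt (PBW) monomials. With the first, a Gram matrix is shown to be triangular, case by case. With the second, the generators $L$, $Q$ and $M$ are removed from a leading monomial in three stages. The first stage splits into two cases, one of which refers to an argument for another superalgebra. The classification then passes through a study of locally finite actions.

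In this paper we prove the three theorems, under their original hypotheses, from a single formula. We give each $L_n$ degree $1$, each $M_j$ outside a finite range of indices degree $-1$, and all other generators degree $0$. In top degree the relations of $\fg$ become those of a superalgebra of Heisenberg--Clifford type, so the annihilation operators act by differentiation (Lemma \ref{key}). The determinant formula is then the rule for differentiating a monomial. The simplicity of the induced modules comes down to the fact that a nonconstant polynomial has a nonzero partial derivative. No leading monomial is chosen, and the three types of generators and the two cases are treated at once. The only result we use without proof is the PBW theorem.

Several ingredients come from earlier work. The subalgebras from which we induce, and the pairing of creation with annihilation operators, are those of \cite{LPXZ}. For Verma modules over the BMS algebra, Bagchi, Saha and Zodinmawia \cite[Appendix A]{BSZ} obtained a triangular Gram matrix by comparing the number of $L$'s with the number of $M$'s in a monomial; see also Wilson \cite{Wi} for truncated current algebras. On Verma modules our degree is this difference. Our contribution is to turn it into a filtration of $\fg$ that is compatible with each inducing module, so that it also governs modules with no weight decomposition and no contravariant form. Differentiation is the classical way to prove that a Fock space is simple \cite{KR}, and it also underlies Blattner's criterion for induced modules \cite{Bl}. Finding the vectors killed by the annihilation operators, and showing that every submodule contains one, is the usual strategy for Whittaker modules. Recent versions for induction from an ideal are in \cite{CGLZZ,GHLX}; the subalgebras used here are not ideals of $\fg$.

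Section 2 fixes the notation and proves the formula. Section 3 treats Verma modules (Theorem \ref{verma}). Section 4, which is independent of Section 3, constructs and classifies the simple smooth modules (Theorems \ref{induced} and \ref{class}). The free field realization in \cite[Section 5]{LPXZ} is a separate topic and is not considered here.

We write $\nn$ and $\z_+$ for the sets of nonnegative and positive integers, and $|x|$ for the parity of a homogeneous element $x$. All vector spaces are complex. The proofs are valid whether or not submodules are required to be $\z_2$-graded.

\section{Notations and preliminaries}

In this section we introduce the induced modules and compute, in top degree, how the annihilation operators act on them.

\subsection{The superalgebra and its induced modules}

\begin{defi}[\cite{BDMT}]
The \textbf{$N=1$ BMS superalgebra} $\fg$ has a basis $B$ consisting of even elements $L_n,M_n$ $(n\in\z)$, $\bc_1,\bc_2$ and odd elements $Q_r$ $(r\in\z+\frac12)$. The elements $\bc_1,\bc_2$ are central, and
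\begin{align*}
[L_m,L_n]&=(m-n)L_{m+n}+\tfrac1{12}\delta_{m+n,0}(m^3-m)\bc_1,\\
[L_m,M_n]&=(m-n)M_{m+n}+\tfrac1{12}\delta_{m+n,0}(m^3-m)\bc_2,\\
[Q_r,Q_s]&=2M_{r+s}+\tfrac13\delta_{r+s,0}\left(r^2-\tfrac14\right)\bc_2,\\
[L_m,Q_r]&=\left(\tfrac m2-r\right)Q_{m+r},\qquad [M_m,M_n]=[M_m,Q_r]=0.
\end{align*}
\end{defi}

The \textbf{type} of $L_n$, $M_n$ or $Q_r$ is the letter $L$, $M$ or $Q$, and its \textbf{index} is its subscript. The elements $\bc_1,\bc_2$ have index $0$. The index is additive under brackets, and its sign gives the decomposition $\fg=\fg_-\oplus\fg_0\oplus\fg_+$. The \textbf{depth} of a basis element $b$ of index $i$ is $\dep b=\max(0,-i)$.

A $\fg$-module is \textbf{smooth} if each of its vectors is killed by all basis elements of sufficiently large index. A module has \textbf{central charge} $(c_1,c_2)$ if $\bc_1,\bc_2$ act as the scalars $c_1,c_2$. We denote by $\mathcal R_\fg(c_1,c_2)$ the category of smooth $\fg$-modules with this central charge, and put
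\[
T_n=M_0+\frac{n^2-1}{24}\,\bc_2\qquad(n\in\z_+).
\]

Fix $q,t\in\nn$. The subalgebra
\[
\fp=\fg^{(0,-q)}=\fg_0\oplus\fg_+\oplus\bigoplus_{j=1}^{q}\cc M_{-j}
\]
has a complement with basis
\[
X=\{L_{-i},\ Q_{-r},\ M_{-j}\mid i>0,\ r>0,\ j>q\}.
\]
To each $x\in X$ we attach an annihilation operator $x^*$ by
\[
L_{-i}^*=M_{t+i},\qquad Q_{-r}^*=Q_{t+r},\qquad M_{-j}^*=L_{t+j}.
\]
The defining relations give
\begin{equation}\label{pair}
\begin{array}{c|cc}
[x^*,x]&t>0&t=0\\ \hline
x=L_{-i}\text{ or }M_{-i}&(t+2i)M_t&2i\,T_i\\
x=Q_{-r}&2M_t&2T_{2r}
\end{array}
\end{equation}
The elements $x^*$ span
\[
\fn=\operatorname{span}\{M_i,\ Q_r,\ L_j\mid i>t,\ r>t,\ j>t+q\}.
\]
This is an ideal of $\fp$. Indeed, a bracket with $\fg_0\oplus\fg_+$ does not lower the index and produces an $L$ only from two $L$'s, while $[L_j,M_{-k}]\in\cc M_{j-k}\subset\fn$ for $j>t+q$ and $k\le q$. Hence, for any $\fp$-module $W$, the space $W^\fn=\{w\in W\mid \fn w=0\}$ is a $\fp$-submodule.

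List the elements of $X$ by increasing depth, with $L_{-i}$ before $M_{-i}$. A \textbf{monomial} is a product $u=x_1\cdots x_m$ $(m\ge0)$ of elements of $X$, written in this order and with no odd factor repeated. For a $\fp$-module $V$, the PBW theorem gives
\[
\Ind_q(V):=U(\fg)\otimes_{U(\fp)}V=\bigoplus_{u\text{ monomial}}uV,
\]
where each $uV$ is a copy of $V$. For $x\in X$, define the partial derivative of a monomial by
\[
\partial_x(x_1\cdots x_m)=\sum_{l:\,x_l=x}(-1)^{|x|(|x_1|+\cdots+|x_{l-1}|)}\,x_1\cdots x_{l-1}x_{l+1}\cdots x_m ,
\]
and extend $\partial_x$ linearly. It kills the monomials that do not contain $x$, and sends distinct monomials containing $x$ to nonzero multiples of distinct monomials.

\subsection{The action in top degree}

Define the \textbf{degree} of a basis element by
\[
\deg L_n=1,\qquad \deg M_j=-1\ \text{ if } j<-q\text{ or }j>t,\qquad \deg b=0\ \text{ for all other } b\in B,
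\]
and put $\fz=\operatorname{span}\{M_{-q},\dots,M_t,\bc_2\}\subset\fp$. The following table covers all nonzero brackets.
\[
\begin{array}{l|c|c}
\text{pair }\{a,b\}&\deg a+\deg b&\text{degrees occurring in }[a,b]\\ \hline
L_m,\ L_n&2&\le1\\
L_m,\ Q_r&1&0\\
L_m,\ M_j\ \ (M_j\in\fz)&1&\le0\\
L_m,\ M_j\ \ (M_j\notin\fz)&0&\le0\\
Q_r,\ Q_s&0&\le0
\end{array}
\]
So no term of $[a,b]$ has degree greater than $\deg a+\deg b$. Let $\omega(a,b)$ be the part of $[a,b]$ of degree exactly $\deg a+\deg b$. It vanishes except in the last two rows, where it is the component of $[a,b]$ in $\fz$. In particular,
\begin{equation}\label{central}
\omega(a,b)\in\fz,\qquad\text{and}\qquad\omega(a,b)=0\ \text{ if }a\in\fz .
\end{equation}

Let $x,y\in X$. The pair $\{x^*,y\}$ belongs to one of the last two rows exactly when $x$ and $y$ have the same type. The bracket $[x^*,y]$ has index $t+\dep x-\dep y$, and the indices occurring in $\fz$ lie between $-q$ and $t$. Thus $\omega(x^*,x)=[x^*,x]$, and
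\begin{equation}\label{band}
\omega(x^*,y)\ne0\ \Longrightarrow\ x,y\text{ have the same type and }\ 0\le\dep y-\dep x\le q+t .
\end{equation}

The degree and the depth of a word in $B$ are the sums of those of its letters. We call the vectors of $uV$ homogeneous of degree $\deg u$, and set
\[
F_k=\bigoplus_{\deg u\le k}uV\quad(k\in\z),\qquad\qquad E_d=\bigoplus_{\dep u\le d}uV\quad(d\in\tfrac12\z).
\]
Note that $E_d=0$ for $d<0$.

\begin{lemm}\label{key}
Let $V$ be a $\fp$-module with $\fn V=0$. For $x\in X$, a monomial $u$ and $v\in V$, we have in $\Ind_q(V)$
\begin{equation}\label{main}
x^*uv\equiv\sum_{y\in X}(\partial_yu)\,\omega(x^*,y)v\pmod{F_{\deg u-\deg x-1}},
\end{equation}
and the sum is homogeneous of degree $\deg u-\deg x$. Moreover, $\fn E_d\subset E_{d-\frac12}$ for all $d$.
\end{lemm}

\begin{proof}
We first show that
\begin{equation}\label{word}
\text{a word in $B$ of degree $k$ and depth $d$ maps $V$ into $F_k\cap E_d$.}
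\end{equation}
Replacing two adjacent letters by their bracket increases neither the degree nor the depth. So PBW reordering turns the word into a linear combination of words $u'p$ of degree at most $k$ and depth at most $d$, where $u'$ is a monomial and $p$ is a word in $B\cap\fp$. Depths are nonnegative, so $\dep u'\le d$. If $\deg p\ge0$, then also $\deg u'\le k$. If $\deg p<0$, then $p$ contains some $M_j$ with $j>t$, and $pV=0$. This proves \eqref{word}.

Now let $u=x_1\cdots x_m$. Since $x^*v=0$,
\begin{equation}\label{leibniz}
x^*uv=\sum_{l=1}^m(-1)^{|x|(|x_1|+\cdots+|x_{l-1}|)}\,x_1\cdots x_{l-1}[x^*,x_l]\,x_{l+1}\cdots x_mv .
\end{equation}
We have $\deg x^*=-\deg x$. By \eqref{word}, modulo $F_{\deg u-\deg x-1}$ we may replace $[x^*,x_l]$ by $\omega(x^*,x_l)$. By \eqref{central} and \eqref{word}, we may then move this factor to the right until it reaches $v$, since the commutators produced on the way give words of lower degree. By \eqref{band}, the factor vanishes unless $x_l$ has the same type as $x$, and hence the same parity and degree. This gives \eqref{main} and the homogeneity of the sum.

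Finally, $x^*$ has positive index and $x_l$ has negative index. So every word on the right of \eqref{leibniz} has depth less than $\dep u$, and the last assertion follows from \eqref{word}.
\end{proof}

\section{Verma modules}

In this section we read off the determinant formula and the simplicity criterion from Lemma \ref{key} with $q=t=0$.

\subsection{The contravariant form}

Let $V=\cc\one$ be the $(\fg_0\oplus\fg_+)$-module on which $L_0,M_0,\bc_1,\bc_2$ act as the scalars $h_1,h_2,c_1,c_2$ and $\fn=\fg_+$ acts as zero. The \textbf{Verma module} is $M_\fg(h_1,h_2,c_1,c_2)=\Ind_0(V)$. For $n\in\frac12\nn$, let $S_n$ be the finite set of monomials of depth $n$. The vectors $u\one$ with $u\in S_n$ form a basis of the $L_0$-eigenspace with eigenvalue $h_1+n$.

Let $a\mapsto\overline a$ be the anti-involution of $U(\fg)$ that fixes $\bc_1,\bc_2$ and sends $L_n,M_n,Q_r$ to $L_{-n},M_{-n},Q_{-r}$. The contravariant form $\langle u\one,w\rangle$ is the coefficient of $\one$ in $\overline uw$. Distinct eigenspaces are orthogonal, and we put
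\[
G_n=\big(\langle u\one,u'\one\rangle\big)_{u,u'\in S_n}.
\]
Submodules are graded by $L_0$. So a vector $w$ generates a proper submodule if and only if the coefficient of $\one$ in $aw$ vanishes for all $a\in U(\fg)$. By the PBW theorem it suffices to test the elements $a=\overline u$, which span $U(\fg_+)$. Hence the Verma module is simple if and only if $\det G_n\ne0$ for all $n$.

\subsection{The determinant and simplicity}

For $x\in X$, let $\lambda_x$ be the scalar by which $[x^*,x]$ acts on $\one$. By \eqref{pair},
\begin{equation}\label{lambda}
\lambda_{L_{-i}}=\lambda_{M_{-i}}=2i\Big(h_2+\frac{i^2-1}{24}c_2\Big),\qquad
\lambda_{Q_{-r}}=2\Big(h_2+\frac{(2r)^2-1}{24}c_2\Big).
\end{equation}
Write $m_x(u)$ for the number of times $x$ occurs in a monomial $u$.

\begin{lemm}\label{det}
For every $n\in\frac12\nn$,
\[
\det G_n=\pm\prod_{u\in S_n}\ \prod_{x\in X}m_x(u)!\,\lambda_x^{m_x(u)}.
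\]
\end{lemm}

\begin{proof}
For $u=x_1\cdots x_m\in S_n$, let $u^\dagger$ be obtained by interchanging $L_{-i}$ and $M_{-i}$ for all $i$. Since $[L_{-i},M_{-i}]=0$, the map $u\mapsto u^\dagger$ permutes $S_n$. Also $\overline{u^\dagger}=x_m^*\cdots x_1^*$.

As $q=t=0$, \eqref{band} shows that the sum in \eqref{main}, with $v=\one$, equals $\lambda_x(\partial_xu)\one$. Applying this $m$ times, we get for $u'\in S_n$
\[
\overline{u^\dagger}\,u'\one\equiv\lambda_{x_1}\cdots\lambda_{x_m}(\partial_{x_m}\cdots\partial_{x_1}u')\one\pmod{F_{\deg u'-\deg u-1}}.
\]
The coefficient of $\one$ vanishes on $F_{-1}$. Therefore
\[
\langle u^\dagger\one,u'\one\rangle=\delta_{u,u'}\prod_{x\in X}m_x(u)!\,\lambda_x^{m_x(u)}\qquad\text{whenever }\deg u'\le\deg u .
\]
List $S_n$ by increasing degree, breaking ties arbitrarily. The matrix $(\langle u^\dagger\one,u'\one\rangle)$ is then triangular with these diagonal entries, and it differs from $G_n$ by a permutation of the rows.
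\end{proof}

\begin{theo}[{\cite[Theorem 3.2]{LPXZ}}]\label{verma}
A necessary and sufficient condition for $M_\fg(h_1,h_2,c_1,c_2)$ to be simple is that
\[
h_2+\frac{i^2-1}{24}c_2\ne0\qquad\text{for all }i\in\z_+ .
\]
\end{theo}

\begin{proof}
By Lemma \ref{det}, all $\det G_n$ are nonzero if and only if all $\lambda_x$ are nonzero. By \eqref{lambda}, this is the stated condition.
\end{proof}

\begin{rema}
The monomials $M_{-1}^2$ and $Q_{-3/2}$ contribute the factors $8h_2^2$ and $2h_2+\frac23c_2$, in agreement with the matrices displayed in \cite[Section 3.2]{LPXZ}. The general expression printed in \cite[Lemma 3.1]{LPXZ} differs from ours by constant factors and by a shift of the index in the odd factor.
\end{rema}

\section{Classification of simple smooth $\fg$-modules}

In this section $q,t\in\nn$ are again arbitrary. We prove that the induced modules are simple, and then that they exhaust the simple smooth modules on which every $T_n$ is injective.

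\subsection{Construction of simple smooth modules}

Consider the following conditions on a $\fp$-module $V$:
\begin{itemize}
\item[(a)] if $t>0$, then $M_t$ is injective on $V$; if $t=0$, then $T_n$ is injective on $V$ for every $n\in\z_+$;
\item[(b)] $M_iV=0$ for $i>t$, and $L_jV=0$ for $j>t+q$.
\end{itemize}
By \eqref{pair}, condition (a) says in both cases that every $[x^*,x]$, $x\in X$, is injective on $V$.

\begin{prop}\label{meet}
Let $V$ be a $\fp$-module, not necessarily simple, that satisfies {\rm(a)} and $\fn V=0$. Then $\Ind_q(V)^\fn=V$, and every nonzero submodule of $\Ind_q(V)$ has nonzero intersection with $V$.
\end{prop}

\begin{proof}
Suppose that $\fn w=0$ and $w\notin V$. After subtracting its component in $V$, we may assume that $w$ involves only nonempty monomials. Let $\sum_uuv_u$, with all $v_u\ne0$, be the homogeneous part of $w$ of highest degree, say $k$. Among the letters of these monomials $u$, choose one, $x$, of greatest depth. By \eqref{band}, $\omega(x^*,y)=0$ for all the other letters $y$ of these monomials. So by \eqref{main}, the part of $x^*w$ of degree $k-\deg x$ is
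\[
\sum_u(\partial_xu)\,[x^*,x]v_u .
\]
This is nonzero, because $x$ occurs in some $u$ and $[x^*,x]$ is injective on $V$. That contradicts $\fn w=0$, so $\Ind_q(V)^\fn=V$.

If $N$ is a nonzero submodule, take the least $d$ with $N\cap E_d\ne0$. By Lemma \ref{key}, $\fn(N\cap E_d)\subset N\cap E_{d-\frac12}=0$. Hence $N\cap E_d\subset V$.
\end{proof}

The next observation takes care of the odd part of $\fn$, which is not mentioned in (b).

\begin{lemm}\label{odd}
Suppose that a $\fg_+$-module contains a vector $w\ne0$ killed by all $M_i$ with $i>t$ and by all but finitely many $Q_r$ with $r>t$. Then it contains a nonzero vector killed by all $M_i$ and $Q_r$ with $i,r>t$.
\end{lemm}

\begin{proof}
Consider the vectors $Q_{r_1}\cdots Q_{r_k}w$ with $k\ge0$ and all $r_l>t$. They are killed by the $M_i$ with $i>t$, since $[M_i,Q_r]=0$. As $[Q_r,Q_s]=2M_{r+s}$ for $r,s>t$, they are alternating in $r_1,\dots,r_k$. So such a vector vanishes unless the $r_l$ are distinct and every $Q_{r_l}w$ is nonzero, which bounds $k$. A nonzero vector of this form with $k$ maximal has the required property.
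\end{proof}

\begin{theo}[{\cite[Theorem 4.1]{LPXZ}}]\label{induced}
Let $q,t\in\nn$, and let $V$ be a simple $\fg^{(0,-q)}$-module of central charge $(c_1,c_2)$ satisfying {\rm(a)} and {\rm(b)}. Then
\begin{itemize}
\item[(i)] $Q_rV=0$ for all $r>t$;
\item[(ii)] $\Ind_q(V)$ is a simple object of $\mathcal R_\fg(c_1,c_2)$.
\end{itemize}
\end{theo}

\begin{proof}
(i) For $j>t+q+1$, the element $Q_{j+\frac12}=\frac2{j-1}[L_j,Q_{\frac12}]$ kills $V$ by (b). So Lemma \ref{odd} and (b) give $V^\fn\ne0$. Since $V^\fn$ is a submodule and $V$ is simple, $\fn V=0$.

(ii) By Proposition \ref{meet}, a nonzero submodule of $\Ind_q(V)$ has nonzero intersection with $V$. It therefore contains $V$, and so equals $\Ind_q(V)$.

For smoothness, note that $V$ is killed by all basis elements of index greater than $t+q$. If a vector $w$ is killed by those of index greater than $s$, and $x\in X$, then $xw$ is killed by those of index greater than $s+\dep x$. By induction on the length of a monomial, $\Ind_q(V)$ is smooth.
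\end{proof}

\subsection{The classification}

We can now prove the converse.

\begin{theo}[{\cite[Theorem 4.5]{LPXZ}}]\label{class}
Let $W$ be a simple module in $\mathcal R_\fg(c_1,c_2)$ on which $M_0+\frac{n^2-1}{24}\bc_2$ is injective for every nonzero integer $n$. Then there are $q,t\in\nn$ and a simple $\fg^{(0,-q)}$-module $V$ satisfying {\rm(a)} and {\rm(b)} such that $W\cong\Ind_q(V)$.
\end{theo}

\begin{proof}
Since $W$ is smooth, there is a least $t\in\nn$ such that some nonzero vector is killed by all $M_i$ with $i>t$. By smoothness and Lemma \ref{odd}, some $w\ne0$ is killed by all $M_i$ and $Q_r$ with $i,r>t$. Choose $q\in\nn$ with $L_jw=0$ for $j>t+q$, and form $\fp$ and $\fn$ for this pair $q,t$.

The $\fp$-module $V=W^\fn$ contains $w$ and satisfies (b). It also satisfies (a). For $t=0$ this is the hypothesis, and for $t>0$ a nonzero vector of $V$ killed by $M_t$ would contradict the minimality of $t$.

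The natural homomorphism $\Ind_q(V)\to W$ is surjective because $W$ is simple. Its kernel has zero intersection with $V$, so it is zero by Proposition \ref{meet}. Thus $W\cong\Ind_q(V)$. Finally, if $V'$ is a nonzero $\fp$-submodule of $V$, then $\Ind_q(V')=\bigoplus_uuV'$ is a nonzero submodule of the simple module $\bigoplus_uuV$. Hence $V'=V$, and $V$ is simple.
\end{proof}

\begin{rema}
The injectivity hypothesis is used only when $t=0$. Also, Lemma \ref{key} shows that $\fn$ acts locally nilpotently on $W\cong\Ind_q(V)$. So the local finiteness and local nilpotency conditions of \cite[Proposition 4.3]{LPXZ} hold as a consequence of Theorem \ref{class}, and are not needed for its proof.
\end{rema}

\end{document}
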